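\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\conv}{conv}

\title[Aperiodic tiles in every isotopy class]{Aperiodic tiles and Fuglede counterexamples\\ in every isotopy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A topological disk that tiles the plane by translations also tiles it periodically. We show that no topological hypothesis has this effect in higher dimensions. For $n\geq 3$, every polycube in $\R^n$ with connected interior and connected complement is isotopic to a translational tile with no periodic tiling, to a translational tile that is not spectral, and to a spectral set that does not tile. In particular, the periodic tiling conjecture and both directions of Fuglede's conjecture fail for polyhedra in $\R^3$ homeomorphic to a ball. Tiling is also undecidable within each of these isotopy classes. The results follow from known examples in $\Z^3$ and a new construction, which converts any finite subset of $\Z^n$ into a polycube of prescribed isotopy type with exactly the same tilings.
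\end{abstract}
\maketitle

\section{Manifolds which tile by translations}

\subsection{Main result.}
We prove that, from dimension three onward, no condition on the topology of a tile restores the periodic tiling conjecture or either direction of Fuglede's conjecture. The counterexamples can be balls, knotted solid tori, or any other shape that a manifold tile could have.

A \emph{tiling} is a covering of $\R^n$ by sets with disjoint interiors. It is \emph{periodic} if it is invariant under a lattice of translations of rank $n$. A set $T$ is \emph{spectral} if $L^2(T)$ has an orthogonal basis $\{e^{2\pi i\lambda\cdot x}\}_{\lambda\in\Lambda}$, and $\Lambda$ is then a \emph{spectrum} of $T$. The periodic tiling conjecture asserts that a set which tiles by translations has a periodic such tiling~\cite{LW}. Fuglede's conjecture asserts that a set tiles by translations if and only if it is spectral~\cite{Fug}.

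Our examples are \emph{polycubes}, that is, finite unions of $n$-cubes from a grid $\frac1N\Z^n$. A translational tile with connected interior has connected complement (Proposition~\ref{prop:holes}). We show that these two connectivity properties are all that a counterexample needs.

\subsection{A brief history of the two conjectures.}
Both conjectures hold for convex bodies~\cite{McM,LM}, and the periodic tiling conjecture holds for planar topological disks~\cite{BN,Ken}. Both are false for general sets. Tao found a spectral set in $\R^5$ that does not tile~\cite{Tao}, and Greenfeld and Tao found an aperiodic translational tile in high dimension~\cite{GT}. The dimensions have since come down, and Zhang has announced counterexamples to both directions of Fuglede's conjecture in the plane~\cite{Zha}. We use the following three-dimensional results. The discrete notions are recalled in Section~\ref{sec:swap}.

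\begin{theorem}\label{thm:known}
\leavevmode
\begin{enumerate}
\item[(a)] \cite{OAI} Some finite subset of $\Z^3$ tiles $\Z^3$ but has no periodic tiling.
\item[(b)] \cite{FMM} Some finite subset of $\Z^3$ tiles $\Z^3$ and is not spectral.
\item[(c)] \cite{KM2} Some finite subset of $\Z^3$ has a spectrum in $\mathbb{Q}^3$ and does not tile $\Z^3$.
\item[(d)] \cite{DL} No algorithm decides whether a given polycube tiles $\R^3$ by translations.
\end{enumerate}
\end{theorem}

The early counterexamples were highly disconnected. Greenfeld and Kolountzakis~\cite{GK} made them connected by adding dimensions. They obtained connected spectral sets that do not tile for $n\geq5$; with Zhang's example as input, their method gives $n\geq4$. They also obtained connected aperiodic tiles and connected non-spectral tiles for large $n$. Their work raises the question of whether a stronger topological hypothesis, such as simple connectivity, would restore the conjectures. For tiling problems, Kim~\cite{Kim} achieved connectedness without changing the dimension, and Demaine and Langerman~\cite{DL} used his reduction to prove (d) for connected polycubes. The aperiodic monotile of Tsiokos~\cite{Tsi} is of a different kind, since its tilings use rotations.

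Our main result answers the question for every isotopy type and every $n\geq3$.

\begin{theorem}\label{thm:main}
Let $n\geq3$, and let $R\subset\R^n$ be a polycube with connected interior and connected complement. Then $R$ is ambiently isotopic to each of the following:
\begin{enumerate}
\item a polycube that tiles by translations and has no periodic tiling;
\item a polycube that tiles by translations and is not spectral;
\item a polycube that is spectral and does not tile.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(4)] no algorithm decides whether a given polycube isotopic to $R$ tiles.
\end{enumerate}
Statements (1), (3) and (4) hold whether or not rotated and reflected copies are allowed.
\end{theorem}

\begin{corollary}\label{cor:ball}
The periodic tiling conjecture and both directions of Fuglede's conjecture fail for polycubes in $\R^3$ homeomorphic to a closed ball. More generally, for $n\geq 3$, they fail within the topological isotopy class of any compact connected smooth $n$-manifold in $\R^n$ with connected boundary.
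\end{corollary}

\begin{proof}
For the first statement take $R=[0,1]^3$. A manifold as in the second statement is topologically isotopic to a polycube~\cite[Proposition~3.3]{BCKS}. The interior of that polycube is connected, and so is its complement, by the Jordan--Brouwer theorem.
\end{proof}

Dimension three is optimal for balls in (1), (2) and (4); see Section~\ref{sec:sharp}. Parts (a) and (d) of Theorem~\ref{thm:known} come from recent preprints, and they enter only in (1) and (4). Our construction and the statements about Fuglede's conjecture do not depend on them. For large $n$, the published result of~\cite{GT} can replace (a).

In Section~\ref{sec:swap} we introduce a version of cube swapping that preserves tilings and rational spectra. In Section~\ref{sec:proof} we use it to control the topology of a tile, and we prove the main theorem.

\subsection{Rep-tiles and tilings of the integer lattice.}
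The method comes from the classification of rep-tiles by Blair, Cahn, Kjuchukova and Schwartz~\cite{BCKS}, which builds on work of Adams~\cite{Ada}. Their \emph{cube swap} moves part of a tile within its orbit under a group, which does not affect the tiling. They cut the material to be moved into balls and attach each ball along a disk, so that the isotopy type stays under control.

The tilings considered here need not be orbits of any group. As a substitute for the missing symmetry we use the dilation lemma of Tijdeman~\cite{Tij}, by which a tile of $\Z^n$ may be replaced by certain of its dilates in every tiling at once. Different parts of a cube can therefore be repeated along different dilates of the same pattern. The outcome is Theorem~\ref{thm:transfer}: the tilings of any finite subset of $\Z^n$ are exactly the tilings of a polycube of any prescribed isotopy type allowed in Theorem~\ref{thm:main}.

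\section{Cube swapping with dilations}\label{sec:swap}

Let $Q=[0,1]^n$. Throughout, $F\subset\Z^n$ is a finite set with $k\geq1$ elements. We write $F\oplus A=\Z^n$, and say that $F$ \emph{tiles} $\Z^n$, if $\one_F*\one_A=1$. A \emph{spectrum} of $F$ is a set $\Lambda\subset\R^n$ of $k$ points such that
\[
\sum_{f\in F}e^{2\pi i(\lambda-\lambda')\cdot f}=0\qquad\text{for all distinct }\lambda,\lambda'\in\Lambda .
\]
The set $F$ has a spectrum if and only if $F+Q$ is spectral~\cite{KM1}.

\subsection{Dilating a tile.}
The following lemma is known; see~\cite{Tij} for $n=1$ and~\cite{GT2} for general $n$. We include the short proof.

\begin{lemma}\label{lem:dilate}
Suppose $F\oplus A=\Z^n$.
\begin{enumerate}
\item If $|F'|=k$, and $\one_{F'}*\one_A$ is everywhere at least $1$ or everywhere at most $1$, then $F'\oplus A=\Z^n$.
\item If $r\geq1$ is coprime to $k$, then $rF\oplus A=\Z^n$.
\end{enumerate}
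\end{lemma}

\begin{proof}
The function $\one_{F'}*\one_A-1$ has constant sign, and its convolution with $\one_F$ is $k-k=0$. This gives (1). For (2) we may assume that $r$ is prime. The $r$-th convolution power of $\one_F$ is congruent to $\one_{rF}$ modulo $r$. Hence $\one_{rF}*\one_A\equiv k^{r-1}\equiv1\pmod r$, so $\one_{rF}*\one_A\geq1$, and (1) applies.
\end{proof}

\subsection{Swaps.}

\begin{definition}\label{def:swap}
Let $q\geq1$. Call a positive integer $r$ \emph{admissible} if $r\equiv1\pmod{qk}$. Let $P_0,P_1,\dots$ be finitely many polycubes such that the sets $P_j+z$, for all $j$ and all $z\in\Z^n$, form a tiling of $\R^n$. Let $F_0=F$, and for $j\geq1$ let $F_j=r_jF+v_j$, with $r_j$ admissible and $v_j\in\Z^n$. Then
\[
T=\bigcup_j\,(P_j+F_j)
\]
is called a \emph{swap of $F$ modulo $q$}.
\end{definition}

Every swap has volume $k$. When $F=\{0\}$, the definition describes cube swaps for the group of integer translations.

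\begin{proposition}\label{prop:swap}
Let $T$ be a swap of $F$ modulo $q$, and let $A\subset\Z^n$.
\begin{enumerate}
\item The sets $T+a$, $a\in A$, form a tiling if and only if $F\oplus A=\Z^n$.
\item If these sets have disjoint interiors and $F_j+A=\Z^n$ for some $j$, then they form a tiling.
\item If $\Lambda\subset\frac1q\Z^n$ is a spectrum of $F$, then $\Lambda+\Z^n$ is a spectrum of $T$.
\end{enumerate}
\end{proposition}

\begin{proof}
The sets $T+a$ cover almost every point of $P_j+z$ exactly $(\one_{F_j}*\one_A)(z)$ times. So they form a tiling precisely when $F_j\oplus A=\Z^n$ for all $j$. Now (1) follows from Lemma~\ref{lem:dilate}(2). In (2), we have $\one_{F_i}*\one_A\leq1$ for all $i$, with equality for $i=j$, so Lemma~\ref{lem:dilate}(1) applies.

For (3), note that $\Lambda$ is a spectrum of each $F_j$, because $r_j\equiv1\pmod q$. Thus the matrix $k^{-1/2}(e^{-2\pi i\lambda\cdot p})_{\lambda\in\Lambda,\,p\in F_j}$ is unitary. The union $P=\bigcup_jP_j$ is a fundamental domain for $\Z^n$. Given $h\in L^2(T)$, put
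\[
h_\lambda(x)=\sum_{p\in F_j}h(x+p)e^{-2\pi i\lambda\cdot(x+p)}\qquad(x\in P_j).
\]
The numbers $\widehat h(\lambda+z)$, $z\in\Z^n$, are the Fourier coefficients of $h_\lambda$ on $P$. Therefore
\[
\sum_{\lambda\in\Lambda}\sum_{z\in\Z^n}|\widehat h(\lambda+z)|^2=\int_P\sum_{\lambda\in\Lambda}|h_\lambda|^2=k\int_T|h|^2 .
\]
Since $|T|=k$, the normalized exponentials are unit vectors satisfying Parseval's identity. They therefore form an orthonormal basis.
\end{proof}

\subsection{Limits of spectral sets.}
To keep a set non-spectral we will change it by only a small volume. The next lemma is a form of a limiting argument of Greenfeld and Lev~\cite{GL}. We prove it because our sets will not be uniformly bounded.

\begin{lemma}\label{lem:limit}
Let $E\subset\R^n$ be a bounded measurable set of positive measure. If $T_1,T_2,\dots$ are spectral and $|T_j\mathbin{\triangle}E|\to0$, then $E$ is spectral.
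\end{lemma}

\begin{proof}
Let $\Lambda_j$ be a spectrum of $T_j$. The functions $\widehat{\one}_{T_j}$ converge uniformly to $\widehat{\one}_E$, which is nonzero near the origin. By orthogonality, there is $\delta>0$ such that $\Lambda_j$ is $\delta$-separated for all large $j$. After passing to a subsequence, the counting measures of the $\Lambda_j$ converge vaguely to the counting measure of a $\delta$-separated set $\Lambda$.

Fix an open ball $U\supset E$. For $h\in L^2(U)$, let $\|h\|_j$ and $\|h\|_*$ be the $\ell^2$-norms of $\widehat h$ on $\Lambda_j$ and on $\Lambda$. By the Plancherel--P\'olya inequality, all of these are at most $C\|h\|_{L^2}$, where $C$ depends only on $U$ and $\delta$. For $h\in C_c^\infty(U)$, the decay of $\widehat h$ gives $\|h\|_j\to\|h\|_*$. By density, this holds for every $h\in L^2(U)$.

Now take $h\in L^2(E)$ and set $h_j=h\one_{T_j}$. Then $h_j\to h$ in $L^2(U)$, and $\|h_j\|_j^2=|T_j|\,\|h_j\|_{L^2}^2$. In the limit, $\|h\|_*^2=|E|\,\|h\|_{L^2}^2$. As in the previous proof, $\Lambda$ is a spectrum of $E$.
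\end{proof}

\section{Every shape is a counterexample}\label{sec:proof}

From now on $n\geq3$. Balls are piecewise linear (PL), isotopies are ambient, and distances are taken in the maximum norm unless stated otherwise. Let $\G_N$ be the cell complex formed by the cubes of the grid $\frac1N\Z^n$.

For a subcomplex $C$ of $\G_N$, let $\nu(C)$ be its closed $\frac1{3N}$-neighborhood. This is a union of cubes of $\G_{3N}$. It is a derived neighborhood in the barycentric subdivision of $\G_N$, hence a regular neighborhood of $C$. Disjoint subcomplexes have disjoint neighborhoods. For any other subcomplex $X$ we have $\nu(C)\cap X=\nu(C\cap X)\cap X$, and this is a regular neighborhood of $C\cap X$ in $X$.

We use two standard consequences of the theory of shellings and regular neighborhoods~\cite[Chapters~3 and~4]{RS}.

\begin{lemma}\label{lem:pl}
Let $X$ and $B$ be polycubes, with $B$ a ball.
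\begin{enumerate}
\item Suppose that $X$ is a PL manifold near $B$. If $B\cap X$ is an $(n-1)$-ball in $\partial B\cap\partial X$, then $X\cup B$ is PL isotopic to $X$. If $B\subset X$ and $B\cap\partial X$ is an $(n-1)$-ball, then $\overline{X\setminus B}$ is PL isotopic to $X$.
\item If $B$ and $C\subset\partial B$ are subcomplexes of $\G_N$, then $\overline{B\setminus\nu(C)}$ is a ball.
\end{enumerate}
\end{lemma}

For (2), uniqueness of regular neighborhoods allows one to replace $\nu(C)\cap B$ by a product in a collar of $\partial B$. What remains is a manifold that collapses to a smaller ball.

The next lemma plays the role of the ball decompositions and taloned patterns of~\cite{BCKS}.

\begin{lemma}\label{lem:exposed}
A polycube $R$ with connected interior is isotopic to a polycube $R'$ which is a finite union of polycube balls with disjoint interiors, each containing an $(n-1)$-dimensional cube of $\partial R'$.
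\end{lemma}

\begin{proof}
Write $R$ as a union of cubes of $\G_N$. The graph recording which cubes share a facet is connected. Draw a spanning tree of it by joining the centers of the cubes. Add one segment from the center of a cube to the center of one of its facets lying in $\partial R$. The resulting tree $\Theta$ is a subcomplex of $\G_{2N}$, and $\nu(\Theta)\cap R$ is a ball meeting $\partial R$ in one flat $(n-1)$-cube. By Lemma~\ref{lem:pl}(1), $R'=\overline{R\setminus\nu(\Theta)}$ is isotopic to $R$.

Each cube $u$ of $\G_{2N}$ in $R$ has a vertex on $\Theta$, and $\Theta\cap u\subset\partial u$. So $\overline{u\setminus\nu(\Theta)}$ is a ball, and it meets $\partial R'$ along the frontier of $\nu(\Theta)$ in $u$.
\end{proof}

Theorem~\ref{thm:main} will be deduced from the following.

\begin{theorem}\label{thm:transfer}
Let $R\subset\R^n$ be a polycube with connected interior and connected complement. For every finite nonempty $F\subset\Z^n$, every integer $q\geq1$ and every $\varepsilon>0$, there is a swap $T$ of $F$ modulo $q$ such that:
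\begin{enumerate}
\item $T$ is isotopic to $R$;
\item $|T\mathbin{\triangle}(F+Q)|<\varepsilon$;
\item every tiling of $\R^n$ by congruent copies of $T$ which includes $T$ itself has the form $\{T+a:a\in A\}$, where $F\oplus A=\Z^n$.
\end{enumerate}
For fixed $R$ and $q$, a swap satisfying (1) and (3) can be computed from $F$.
\end{theorem}

\subsection{Overview of the proof of Theorem~\ref{thm:transfer}}
We cut $Q$ into balls and repeat each along its own dilate of $F$. The dilates are chosen so that all the copies are disjoint, except in one place, where several of them assemble into a copy of $R$. It remains to join these pieces in the pattern of a tree.

For this we use a thin branched ball $W$, the \emph{wire}, whose integer translates are pairwise disjoint. The material for it must be taken from the other balls. We run the wire along their boundaries, so that it cuts grooves in them and never tunnels. The wire is itself repeated along a very large dilate $rF$. A contact between a piece at $p$ and the wire at $rf$ then occurs at the relative position $p-rf$, and this position is shared by no other pair. So we may prescribe the contacts one at a time. This is the purpose of the dilations: if all parts were repeated along $F$, a contact would recur whenever a difference recurs in $F$.

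Finally, a few small cube swaps install locks which force every tiling to use integer translates only.

\subsection{Blocks and pieces}\label{sec:blocks}
After translating $F$, assume $0\in F$. Choose a rational $\eta\in(0,\frac1{10})$ with $8nk\eta<\varepsilon$. Define the \emph{core} and the \emph{jack} by
\[
B_0=[\eta,1-\eta]^n,\qquad
B_1=\{x\in Q:\ \text{at least $n-1$ coordinates of $x$ lie in }[\tfrac\eta4,\tfrac\eta2]\}.
\]
The jack is a ball made of $n$ rods, each joining two opposite facets of $Q$. Rescale and translate the polycube $R'$ of Lemma~\ref{lem:exposed} into $(\frac\eta2,\eta)^n$, and let $B_2,\dots,B_s$ be its balls. The sets $B_0$, $B_1$ and $R'$ are pairwise disjoint. Put
\[
\Omega=\overline{Q\setminus(B_0\cup B_1\cup R')},\qquad O=\inter(\Omega+\Z^n).
\]
The interior of $\Omega$ is connected, because $n\geq3$ and $R'$ has connected complement.

Choose an even $m$ such that $B_0,\dots,B_s$ are unions of cubes of $\G_{m/2}$. Call the cubes of $\G_{m/2}$ in $\Omega+\Z^n$ \emph{rooms}. The rooms have three properties that we will need:
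\begin{itemize}
\item any two rooms in $Q$ are joined by a chain of rooms in $Q$, consecutive ones sharing a facet;
\item the corner cubes of $Q$ are rooms, so such chains can pass from one unit cube to an adjacent one;
\item each of $B_0,\dots,B_s$ meets some room in $Q$ along a full facet of that room.
\end{itemize}
Let $B_{s+1},\dots,B_t$ be the cubes of the finer grid $\G_m$ contained in $\Omega$, and call them \emph{fillers}. The \emph{blocks} $B_0,\dots,B_t$ are balls which tile $Q$.

Set $F_0=F$. For $1\leq j\leq t$ choose $F_j=r_jF+v_j$, with $r_j$ admissible and $v_2=\dots=v_s=v$, subject to the following condition. If $p\in F_j$, $p'\in F_{j'}$ and $(j,p)\neq(j',p')$, then $|p-p'|\geq10$, with two exceptions: when $j=j'=0$, and when $p=p'=v$ and $2\leq j,j'\leq s$. This is achieved by taking $10\leq r_1<r_2<\cdots$ to grow rapidly, and then placing $v_1,v,v_{s+1},\dots,v_t$ far from the origin and from each other.

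The set $\bigcup_j(B_j+F_j)$ is now a disjoint union of \emph{pieces}. One piece is $R'+v$, and each of the others is a ball $B_j+p$. We call $v$, respectively $p$, the \emph{address} of the piece. The copies of the core may have nearby addresses, but they are disjoint because $B_0\subset\inter Q$.

Choose an admissible $r$ exceeding the diameter of the set of addresses by at least $10$. For a piece $X$ with address $p$ and for $f\in F$, call $X-rf$ a \emph{shifted piece}, with address $p-rf$. The shifted pieces are pairwise disjoint. Moreover, the address of a shifted filler is at distance at least $10$ from the address of any other shifted piece. Among the shifted pieces we designate as \emph{targets}
\[
\text{all the pieces }X,\qquad\text{and the sets }B_0-rf\quad(f\in F\setminus\{0\}).
\]

\subsection{The wire}
Let $Y$ be the $2$-skeleton of $\G_m$. Since $n\geq3$, it misses the interior of every filler. Each edge of $Y$ lies in $2n-2\geq4$ two-dimensional faces, which we call its \emph{pages}. The spare pages let us remove crossings, by the classical device that embeds any graph in a book with three pages; compare~\cite{Per}.

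\begin{lemma}\label{lem:wire}
For some multiple $N$ of $m$ there is a subcomplex $\Gamma\subset Y$ of $\G_N$, consisting of a square with disjoint arcs attached to it, each at one end, such that:
\begin{enumerate}
\item the translates $\Gamma+z$, $z\in\Z^n$, are pairwise disjoint;
\item $\Gamma\subset O$, apart from finitely many points, each lying in the relative interior of a facet shared by a room and a translate of one of $B_0,\dots,B_s$;
\item $\Gamma$ meets each target in exactly one point, and meets no other shifted piece.
\end{enumerate}
\end{lemma}

\begin{proof}
We first draw one path to each target, then remove crossings, and finally move the result into a grid.

\emph{Drawing the paths.} Fix $z_0\in\Z^n$ far from all addresses of shifted pieces. Fix a point $o\in O$ in an open $2$-face of $Y$, near the center of a room in $Q+z_0$. Let $X$ be a target. By the separation of addresses, some lattice path joins $z_0$ to the address of $X$ and stays at distance at least $3$ from the addresses of all shifted fillers other than $X$. Follow the corresponding unit cubes by a chain of rooms. If $X$ is a shifted filler, end at the room containing it. Otherwise, end at a room sharing a facet with $X$.

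The segments joining the centers of consecutive rooms form an edge path of $\G_m$ in $O$. The link of a vertex in $Y$ is connected. So we may push this path slightly, to a polygonal path in $Y\cap O$ which starts at $o$, avoids the vertices, and crosses edges at finitely many points.

If $X$ is a shifted filler, the center of the last room is one of its vertices, and we end the path in an open $2$-face of $X$ near that vertex. Otherwise, we continue through an open $2$-face inside the last room, and end on an edge of $\G_m$ at a point in the relative interior of the shared facet.

Call these paths \emph{legs}. Each leg lies in $O$, except possibly for its last point, and is at distance at least $2$ from every shifted filler other than its target. Put the legs in general position in the quotient $Y/\Z^n$. Apart from their common initial point, their only multiple points in the quotient are then finitely many transverse double points in open $2$-faces.

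\emph{Removing the crossings.} Work in $Y/\Z^n$, and cut the legs into strands at the points where they cross edges. Every leg crosses an edge, so every strand has an end at such a crossing. Suppose some strand contains a double point. Let $y$ be an end of it at an edge crossing. Follow the strand from $y$ to the first double point $x$, and let $\alpha$ be the arc traversed. Let $\beta$ be the other branch through $x$.

Delete a short arc of $\beta$ around $x$. Extend the two loose ends along the two sides of $\alpha$, until they reach the edge at points on either side of $y$. Near $y$ the legs use at most two pages. Join the two new ends by a small arc passing around $y$ in a third page. If this detour is sufficiently thin, it meets nothing else. We have removed one double point and created none, so after finitely many steps none remain.

Lift the detours to $\R^n$. Each is close to a translate of a compact arc $\alpha\subset O$, so it lies in $O$. Each is made at a double point of the original legs, and stays in the $2$-face containing that point, apart from a small arc next to that face. So each new leg is within $2/m<1$ of the original one, and has the same endpoints. The legs now form an embedded star whose integer translates are pairwise disjoint.

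\emph{Moving into a grid.} Add a small axis-parallel square with rational vertices around $o$, in its $2$-face. Replace the part of each leg outside the square by a nearby embedded staircase path with rational vertices, running through the same open faces and edges. For a close enough approximation the preceding properties persist, and the result is a subcomplex of some $\G_N$. Finally, cut off each leg at the first point where it meets its target.

Properties (1) and (2) hold by construction. A leg misses the shifted fillers other than its target because it is far from them. The remaining shifted pieces are disjoint from $O$, so a leg can meet one of them only at its last point, which belongs to its own target. The square is far from all shifted pieces. This proves (3).
\end{proof}

Let $W=\nu(\Gamma)$. It is a ball, since $\Gamma$ is collapsible, and its integer translates are pairwise disjoint. For any polycube $X$, write
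\[
X^\circ=\overline{X\setminus(W+\Z^n)}.
\]
The set $\Gamma+\Z^n$ meets each block only in its boundary. By Lemma~\ref{lem:pl}(2), every $B_j^\circ$ is a ball. Also, $\Gamma+\Z^n$ meets $R'$ in finitely many points at which $\partial R'$ is flat. So $(R')^\circ$ is obtained from $R'$ by removing disjoint half-cubes, and is isotopic to $R$.

\subsection{Construction of the tile.}
The integer translates of $B_0^\circ,\dots,B_t^\circ$ and $W$ tile $\R^n$. Hence
\[
T_0=(W+rF)\cup\bigcup_{j=0}^t(B_j^\circ+F_j)
\]
is a swap of $F$ modulo $q$.

\begin{lemma}\label{lem:shape}
The polycube $T_0$ is isotopic to $R$.
\end{lemma}

\begin{proof}
The set $T_0$ is the union of the disjoint sets $X^\circ$, where $X$ runs over the pieces, and the disjoint balls $W+rf$, $f\in F$. If $\Gamma+rf$ misses $X$, then $W+rf$ misses $X^\circ$. By Lemma~\ref{lem:wire}(3), $\Gamma+rf$ meets $X$ only when $f=0$ or $X=B_0$, and then in a single point $x\in\partial X$. In that case
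\[
(W+rf)\cap X^\circ=X\cap\partial\nu(x).
\]
This is a link of $x$ in $X$. Since $X$ is a PL manifold near $x$, it is an $(n-1)$-ball, and it lies in the boundaries of both $W+rf$ and $X^\circ$.

We can therefore build $T_0$ from $(R')^\circ+v$ by first attaching $W$, then the balls $X^\circ$ for the other pieces $X$, and then the balls $W+rf$ with $f\neq0$. Each ball meets the preceding union in exactly one boundary $(n-1)$-ball. Lemma~\ref{lem:pl}(1) applies at each step.
\end{proof}

We now install the locks. Matching dents and bumps are a familiar way to make a tile rigid, used for instance in~\cite{GT}; our argument is close to the one about peninsulas in~\cite{BCKS}.

Let $M$ be a large multiple of $6N$. Call the cubes of $\G_M$ \emph{atoms}, and call two atoms \emph{neighbors} if they share a facet. Since $T_0$ is a union of cubes of $\G_{3N}$, each of its atoms has at least $n$ neighbors in $T_0$.

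A \emph{hook of length $\ell$} is a chain of neighboring atoms $c_0,\dots,c_h$ made of $n$ straight runs, parallel to the $n$ different axes. The first run takes $\ell$ steps, and each of the others takes three. A hook is a ball. We call $c_0$ its \emph{tip} and $c_h$ its \emph{mouth}.

For each $w\in\{\pm e_1,\dots,\pm e_n\}$, the jack has an end on the facet of $Q$ with outward normal $w$. The center of this end is at distance $\eta/8$ from $\Omega+\Z^n$. As $\frac1{3N}\leq\frac\eta{24}$, its $\frac\eta{16}$-neighborhood misses $W+\Z^n$. Choose a hook $H_w\subset B_1$ well inside this neighborhood, whose last run has direction $w$ and whose mouth lies against the facet. We require that the $2n$ lengths $\ell_w$ be distinct and at least $n+2$. We also require that the sets $H_w+z$, for all $w$ and all $z\in\Z^n$, be at least five atoms apart. This is possible when $M$ is large. Perform the cube swaps
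\[
P_1=\overline{B_1^\circ\setminus\textstyle\bigcup_wH_w}\;\cup\;\bigcup_w(H_w-w),
\]
and let $T$ be the swap obtained from $T_0$ by replacing $B_1^\circ$ with $P_1$. Thus each copy of the jack has $2n$ hook-shaped tunnels and $2n$ protruding hooks. The protruding hooks touch nothing else in $T$, because the addresses of the jacks are isolated.

We check that $T$ has the three properties in Theorem~\ref{thm:transfer}.

\emph{Proof of (1).} Each tunnel and each protruding hook is a ball, removed or attached along one facet of an atom in a flat part of the boundary. Apply Lemmas~\ref{lem:pl}(1) and~\ref{lem:shape}.

\emph{Proof of (2).} Both $T$ and $F+Q$ have volume $k$ and contain $F+[2\eta,1-2\eta]^n$. Their symmetric difference has volume at most $2k(1-(1-4\eta)^n)\leq8nk\eta<\varepsilon$.

\emph{Proof of (3).} Let $\mathcal T$ be a tiling by congruent copies of $T$ with $T\in\mathcal T$, and put $A=\{a\in\Z^n:T+a\in\mathcal T\}$. We claim that $F_1+A$ is invariant under translation by each $w\in\{\pm e_1,\dots,\pm e_n\}$.

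First observe that the only atoms of $T$ with exactly one neighbor in $T$ are the tips of the protruding hooks. Indeed, the other atoms of these hooks have exactly two neighbors. An atom next to a tunnel had at least $2n-1$ neighbors in $T_0$ and has lost at most two. All remaining atoms have at least $n$.

Let $a\in A$ and $p\in F_1$, and let $c_0,\dots,c_h$ be the atoms of the tunnel $H_w+p+a$. For this paragraph, choose coordinates in which $c_0=[0,1]^n$ and $c_0\cup\dots\cup c_{\ell_w-1}=[0,1]^{n-1}\times[0,\ell_w]$. The sides and bottom of this box lie in $T+a$. Let $u$ be an atom of another tile, in any orientation, that meets the interior of $c_0$. Its Euclidean diameter is $\sqrt n<\ell_w-1$, so it is contained in the box. A unit cube has width greater than $1$ in every direction not parallel to one of its edges. Hence $u=[0,1]^{n-1}\times[\tau,\tau+1]$ for some $0\leq\tau<1$. Any two cubes of this form overlap, so there is only one such $u$. Since $c_0$ must be covered, $u=c_0$.

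Thus $c_0$ is an atom of a tile $g(T)\in\mathcal T$, where the isometry $g$ preserves $\G_M$. The tile $g(T)$ has connected interior, so its atoms are joined by chains of neighbors. The only way out of the tunnel is through the mouth, so $g(T)$ contains all of $c_0,\dots,c_h$. In $g(T)$, the only neighbor of $c_0$ is $c_1$, and the only neighbors of $c_i$, for $0<i<h$, are $c_{i-1}$ and $c_{i+1}$.

It follows that $g^{-1}(c_0)$ is the tip of a protruding hook $H_{w'}-w'+p'$ with $p'\in F_1$. By induction, $g$ carries the successive atoms of that hook to $c_0,c_1,\dots$, for as long as both chains last. Comparing the positions of the first turns gives $\ell_{w'}=\ell_w$, so $w'=w$. The linear part of $g$ then fixes the directions of all $n$ runs. Hence $g$ is a translation, by a vector $a'$ with
\[
H_w-w+p'+a'=H_w+p+a .
\]
So $a'\in A$ and $p'+a'=p+a+w$, which proves the claim.

Since $0\in A$, the claim gives $F_1+A=\Z^n$. By Proposition~\ref{prop:swap}(2), the tiles $T+a$ with $a\in A$ already cover $\R^n$, so they are all of $\mathcal T$. By Proposition~\ref{prop:swap}(1), $F\oplus A=\Z^n$.

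It remains to address computability. For (1) and (3) we may take $\eta=\frac1{20}$, so the blocks depend only on $R$. The conditions on the $r_j$, the $v_j$, the integer $r$, the complex $\Gamma$ and the hooks can each be checked in finitely many steps. We have shown that each choice can be made, so it can be found by exhaustive search. This completes the proof of Theorem~\ref{thm:transfer}. \qed

\subsection{Proof of the main theorem.}
Regard a finite set $F\subset\Z^3$ as a subset of $\Z^3\times\{0\}\subset\Z^n$. It tiles $\Z^n$ if and only if it tiles $\Z^3$, and a periodic tiling of $\Z^n$ restricts to a periodic tiling of $\Z^3$. Whether $F$ has a spectrum, or a rational spectrum, is also unaffected. In each case below, $T$ is given by Theorem~\ref{thm:transfer}.

For (1), take $F$ from Theorem~\ref{thm:known}(a). By Proposition~\ref{prop:swap}(1), $T$ tiles by translations. Any tiling by congruent copies of $T$ is, after an isometry, of the form $\{T+a:a\in A\}$ with $F\oplus A=\Z^n$. Its periods are periods of $A$ and lie in $\Z^n$, so they cannot contain a lattice of rank $n$.

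For (2), take $F$ from Theorem~\ref{thm:known}(b). Again $T$ tiles by translations. Since $F+Q$ is not spectral, Lemma~\ref{lem:limit} shows that $T$ is not spectral when $\varepsilon$ is small enough.

For (3), take $F$ from Theorem~\ref{thm:known}(c), and choose $q$ so that $F$ has a spectrum in $\frac1q\Z^n$. Then $T$ is spectral by Proposition~\ref{prop:swap}(3), and it does not tile by Theorem~\ref{thm:transfer}(3).

For (4), note that $F+[0,1]^3$ tiles $\R^3$ by translations if and only if $F$ tiles $\Z^3$. Indeed, a tiling of $\R^3$ restricts to a tiling of a generic coset of $\Z^3$, and the converse is immediate. So it is undecidable whether $F$ tiles $\Z^3$, by Theorem~\ref{thm:known}(d). From $F$ we can compute a polycube $T$ isotopic to $R$ which tiles by translations if $F$ tiles, and otherwise has no tiling by congruent copies. \qed

\subsection{The hypotheses are needed}\label{sec:sharp}
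A polyomino homeomorphic to a disk which tiles the plane by translations has a lattice tiling, and the existence of such a tiling is decidable~\cite{BN}. A lattice tile is spectral~\cite{Fug}. Thus, for translations, statements (1), (2) and (4) of Theorem~\ref{thm:main} fail for the disk when $n=2$. We make no claim about (3) in the plane.

The assumption on the complement of $R$ cannot be dropped either, by the following elementary observation.

\begin{proposition}\label{prop:holes}
Let $n\geq2$, and let $T\subset\R^n$ be a compact set which is the closure of its connected interior. If $T$ tiles by translations, then $\R^n\setminus T$ is connected.
\end{proposition}

\begin{proof}
We may assume that $T$ itself is one of the tiles. Suppose $\R^n\setminus T$ has a bounded component $V$. Then $V\subset\conv T$, and $V$ meets the interior of some tile $T+a$ with $a\neq0$. That interior is connected and disjoint from $T$, so it lies in $V$. Hence $\conv T+a\subset\conv T$, which is impossible for a compact set.
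\end{proof}

Consequently, for $n\geq3$, a compact connected smooth $n$-manifold in $\R^n$ is topologically isotopic to a translational tile if and only if it is topologically isotopic to an aperiodic one.

\end{document}
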